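\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\title[Shadows and polyhedral convex sets]{A short proof of the ``hidden'' characterization of polyhedral convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of Banakh and Hetman: in a complete linear metric space, the closed convex sets that hide no infinite set are exactly those that are polyhedral in their closed linear hulls. The geometric part of the proof uses only the separation of convex sets and the crossing of two segments in a triangle. The method also yields the relative version of the theorem, about which they asked.
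\end{abstract}

\subjclass[2010]{Primary 46A55, 52A07; Secondary 52B05, 52A37}
\keywords{Polyhedral convex set; hidden set; shadow; complete linear metric space}

\maketitle

\section{Introduction}

All linear spaces below are real. A subset of a linear topological space $L$ is {\em polyhedral in} $L$ if it is the solution set of finitely many inequalities $f_i(x)\le r_i$, where the $f_i$ are continuous linear functionals on $L$ (possibly zero) and $r_i\in\IR$. A subset of a convex set $D$ is {\em polyhedric in} $D$ if it is the intersection of finitely many sets $H_i\subset D$ such that both $H_i$ and $D\setminus H_i$ are convex.

A set $C$ {\em hides} a set $A$ if $A$ is disjoint from $C$, but every segment $[a,b]$ joining two different points of $A$ contains a point of $C$.

Our aim is a short proof of the following theorem of Banakh and Hetman \cite{BH}. They used it in their study of approximatively polyhedral sets \cite{BH2}, on which the description of hyperspaces of closed convex sets in \cite{BHS} relies. For earlier criteria of polyhedrality in finite dimensions see \cite{Klee}.

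\begin{theorem}[Banakh--Hetman]\label{main}
Let $X$ be a complete linear metric space and let $C\subset X$ be closed and convex. Then the following are equivalent:
\begin{enumerate}
\item $C$ is polyhedral in the closed linear hull\/ $\overline{\lin}(C)$;
\item $C$ is polyhedric in the affine hull $\aff(C)$;
\item no infinite subset of $X\setminus C$ is hidden by $C$.
\end{enumerate}
\end{theorem}

The difficulty lies in $(3)\Ra(1)$, which fails without completeness \cite[Example 1.2]{BH}. The only earlier proof known to us is the original one. It reduces the problem to a convex body in a Hilbert space, and uses the theorems of Mazur and Lusin--Souslin to find many smooth points on which the supporting functional varies continuously. Then it splits into two cases. One needs Silver's theorem and a measure on a Cantor set; the other needs Baire's theorem and a series of estimates of angles.

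Our proof avoids all of these tools. Its main observation (Lemma~\ref{shadows}) is that if an open convex set $U$ hides two points, then every larger open convex set has a new point in one of the two shadows that $U$ casts from these points. So if finitely many half-spaces do not suffice to cut out $U$, they do not suffice inside one of the two shadows. We keep the corresponding point and repeat the step inside its shadow.

Several ideas are retained from \cite{BH}: the proofs of the two easy implications (in substance), the series in Lemma~\ref{series}, and the use of the subspace of directions of lines in $C$. Hidden points are also chosen one at a time in \cite[Lemma 2.6]{BH}, where a measure guarantees that enough candidates remain. Shadows, and the Pasch property of triangles used in Lemma~\ref{shadows}, are standard in abstract convexity; see \cite{Vel} and \cite{Chepoi}.

Theorem~\ref{main} is proved in Sections~\ref{prelim} and~\ref{pf}. Section~\ref{problems}, which is not needed for this proof, answers a question from \cite{BH}.

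\section{Preliminaries}\label{prelim}

A subset of a linear space $V$ is {\em linearly open} ({\em linearly closed}) if its intersection with each line is open (closed) in that line. A convex set containing $0$ {\em absorbs} a vector if it contains a positive multiple of it, and is {\em absorbing} if it absorbs all vectors of $V$. We write $[c,z)$ for $[c,z]\setminus\{z\}$. Finite sets count as countable.

We use the basic separation theorem \cite[V.1.12]{DS} in the following form. {\em If $U\ni0$ is convex and linearly open, and $Z$ is a convex set disjoint from $U$, then some linear functional $f$ satisfies $f<1$ on $U$ and $f\ge1$ on $Z$.}

Completeness enters only through the first lemma.

\begin{lemma}\label{series}
Let $C$ be a closed convex set in a complete linear metric space $(X,d)$, let $c\in C$, and let $B\subset C-c$ be countable. Then there is $s\in C$ such that $C-s$ absorbs each vector of $\lin(B\cup\{s-c\})$.
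\end{lemma}

\begin{proof}
Assume that $c=0$ and list $B\cup\{0\}$ as $b_1,b_2,\dots$, with repetitions allowed. Choose successively $t_n\in(0,2^{-n-1}]$ so small that the sums $s_n=\sum_{k\le n}t_kb_k$ satisfy $d(s_{n-1},s_n)\le2^{-n}$, and let $s=\lim s_n$. For $m\ge n$ the points $s_m$, $2s_m$ and $s_m\pm t_nb_n$ are convex combinations of $0,b_1,\dots,b_m$. Hence their limits $s$, $2s$ and $s\pm t_nb_n$ lie in $C$. Thus the convex set $C-s$ contains $\pm s$ and all the vectors $\pm t_nb_n$, and so it absorbs their linear combinations.
\end{proof}

Let $U$ be a linearly open convex set. Its {\em shadow} from a point $a\notin U$ is
$$S_a=\{x:[a,x]\cap U\ne\emptyset\}=\bigcup_{t\ge1}\big(a+t(U-a)\big).$$
The shadow contains $U$ but not $a$. It is linearly open, as a union of linearly open sets. It is convex, because $\alpha(U-a)+\beta(U-a)=(\alpha+\beta)(U-a)$ for all $\alpha,\beta>0$.

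\begin{lemma}\label{shadows}
Let $U\subset Q$ be linearly open convex sets, and let $a,b\notin U$ be such that $[a,b]$ meets $U$. If $Q\cap S_a=Q\cap S_b=U$, then $Q=U$.
\end{lemma}

\begin{proof}
Fix $c\in[a,b]\cap U$ and suppose that there is $z\in Q\setminus U$. Replacing $z$ by the first point of $[c,z]$ outside $U$, we may assume that $[c,z)\subset U$. Since $Q$ is linearly open, we can find $\alpha,\gamma>0$ with
$$c=\frac{\alpha a+b}{\alpha+1}\qquad\text{and}\qquad w:=\frac{b+\gamma z}{1+\gamma}\in Q.$$
The point $(\alpha a+b+\gamma z)/(\alpha+1+\gamma)$ lies both on $[a,w]$ and on $[c,z)\subset U$. Therefore $w\in Q\cap S_a=U$. As $w\in[b,z]$, this gives $z\in Q\cap S_b=U$, a contradiction.
\end{proof}

The next lemma produces the half-spaces. For Theorem~\ref{main} we need only the case $D=V$; the general case has the same proof.

\begin{lemma}\label{key}
Let $C\subset D$ be convex sets in a linear space $V$, where $C$ is absorbing and linearly closed. If $C$ hides no infinite subset of $D$, then there are linear functionals $f_1,\dots,f_n$ on $V$ such that
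$$C=\{x\in D:f_i(x)\le1\text{ for all }i\le n\}.$$
\end{lemma}

\begin{proof}
Put $U=[0,1)\cdot C\subset C$ and $W_0=[0,1)\cdot D\subset D$. These sets are convex and linearly open: each has the form $\{p<1\}$ for a Minkowski functional $p$, which is finite and convex, hence continuous on lines. All shadows below are shadows of $U$.

Call a linearly open convex set $W\supset U$ {\em small} if $W\cap P=U$ for some set $P=\{f_1<1\}\cap\dots\cap\{f_n<1\}$, where the $f_i$ are linear functionals. Otherwise call it {\em large}.

\begin{claim}\label{step}
Every large set $W$ contains a point $a\notin C$ such that $W\cap S_a$ is large.
\end{claim}

\begin{proof}
If $W\setminus U$ were convex, separation would give $W\cap\{f<1\}=U$ for some $f$, and $W$ would be small. So there are $a,b\in W\setminus U$ such that $[a,b]$ contains a point $c\in U$. For $\lambda>1$ close to $1$ we still have $\lambda a,\lambda b\in W$ and $\lambda c\in U$, while $\lambda a,\lambda b\notin C$ by the definition of $U$. Thus we may assume that $a,b\notin C$.

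Suppose that $W\cap S_a$ and $W\cap S_b$ are both small, say
$$W\cap S_a\cap P=U=W\cap S_b\cap P'.$$
Lemma~\ref{shadows} shows that the set $Q=W\cap P\cap P'$ equals $U$, so $W$ is small. This contradiction proves that $a$ or $b$ is as required.
\end{proof}

If $W_0$ were large, Claim~\ref{step} would give, for $k=0,1,2,\dots$, points $a_k\in W_k\setminus C$ and large sets $W_{k+1}=W_k\cap S_{a_k}$. For $k<m$ we would have $a_m\in S_{a_k}$, so that $a_m\ne a_k$ and $[a_k,a_m]$ meets $U\subset C$. Then $C$ would hide an infinite subset of $D$.

Hence $U=W_0\cap\{f_1<1\}\cap\dots\cap\{f_n<1\}$ for some linear functionals $f_i$. Since $C$ is linearly closed, a point $x\in D$ lies in $C$ exactly when $tx\in U$ for all $t\in[0,1)$, that is, when $f_i(x)\le1$ for all $i\le n$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

The empty set satisfies all three conditions, so let $C$ be a non-empty closed convex subset of a complete linear metric space $X$. We take the implications $(1)\Ra(2)$, $(2)\Ra(3)$ and $(3)\Ra(1)$ in turn.

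\begin{lemma}
A set $C$ that is polyhedral in $\overline{\lin}(C)$ is polyhedric in $\aff(C)$.
\end{lemma}

\begin{proof}
If the inequalities $f_i\le r_i$ define $C$, take $H_i=\aff(C)\cap\{f_i\le r_i\}$.
\end{proof}

\begin{lemma}\label{easy}
A set $C$ that is polyhedric in $\aff(C)$ hides only finite sets.
\end{lemma}

\begin{proof}
Suppose that $C$ hides an infinite set $A$. The set $\aff(C)\setminus C$ is a finite union of convex sets, each containing at most one point of $A$. So some $a\in A$ lies outside $\aff(C)$. Take an affine function $g:X\to\IR$ with $g=0$ on $C$ and $g(a)=1$. For each $b\in A\setminus\{a\}$ the function $g$ vanishes strictly between $a$ and $b$, whence $g(b)<0$. But then the segment joining two points of $A\setminus\{a\}$ misses $C$.
\end{proof}

\begin{lemma}
A set $C$ that hides only finite sets is polyhedral in $\overline{\lin}(C)$.
\end{lemma}

\begin{proof}
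The set $N=\{v\in X:C+\IR v\subset C\}$ is a closed linear subspace, and $C+N=C$. If $C$ contains a line $y+\IR v$, then $v\in N$, because
$$x+tv=\lim_{k\to\infty}\big((1-\tfrac1k)x+\tfrac1k(y+ktv)\big)\in C\qquad(x\in C,\ t\in\IR).$$

Fix $c\in C$ and a maximal subset $M$ of $C-c$ that is linearly independent modulo $N$. Let $B=M$ if $M$ is finite, and let $B$ be a countably infinite subset of $M$ otherwise. Put $V=\lin(B)$, so that $V\cap N=\{0\}$. By Lemma~\ref{series} there is $s\in C$ such that $E=(C-s)\cap V$ is absorbing in $V$. The set $E$ is convex and linearly closed, and if it hides $A\subset V$, then $C$ hides $s+A$. So Lemma~\ref{key} gives linear functionals $f_1,\dots,f_n$ on $V$ with
$$E=\{v\in V:f_i(v)\le1\text{ for all }i\le n\}.$$
If all $f_i$ vanish at $v\in V$, then $s+\IR v\subset C$, and so $v\in V\cap N=\{0\}$. Hence $\dim V\le n$ and $B=M$. The maximality of $M$ now gives $C-s\subset V+N$, and therefore $C=s+E+N$.

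It follows that $L=\lin(C)$ equals $\IR s+V+N$. Extend each $f_i$ to a linear functional on $L$ vanishing on $N$, and let $g$ be a linear functional on $L$ with kernel $V+N$ (so $g=0$ if $s\in V+N$). Then
$$C=\{x\in L:\pm g(x-s)\le0\text{ and }f_i(x-s)\le1\text{ for all }i\le n\}.$$
Finally, $L/N$ is a finite-dimensional subspace of the Hausdorff linear topological space $X/N$. Such a subspace is closed, and all linear functionals on it are continuous \cite[1.21, 1.41]{Rudin}. Thus $L=\overline{\lin}(C)$, and the functionals $g,f_1,\dots,f_n$, which vanish on $N$, are continuous.
\end{proof}

\section{Open Problems}\label{problems}

Two problems were left open in \cite{BH}. The first one \cite[Problem 4.1]{BH} asks whether the following statement holds for closed $D$. We deduce it from Lemmas~\ref{series} and~\ref{key} by a compactness argument, in the spirit of the theorem of Lawrence, Hare and Kenelly \cite{LHK} on finite unions of convex sets.

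\begin{theorem}
Let $C\subset D$ be convex sets in a complete linear metric space, with $C$ closed. Then $C$ is polyhedric in $D\cap\aff(C)$ precisely when it hides no infinite subset of $D$.
\end{theorem}

\begin{proof}
If $C$ is polyhedric in $D\cap\aff(C)$, the proof of Lemma~\ref{easy} applies to sets $A\subset D$, since $(D\cap\aff(C))\setminus C$ is a finite union of convex sets.

For the converse we may assume that $0\in C$ and $D\subset\aff(C)=\lin(C)$. Given a countable set $B\subset C$, take $s$ from Lemma~\ref{series} with $c=0$, and put $V=\lin(B\cup\{s\})$. Lemma~\ref{key}, applied to $(C-s)\cap V\subset(D-s)\cap V$, yields affine functions $g^B_1,\dots,g^B_n$ on $\lin(B)$ such that
$$C\cap\lin(B)=\{x\in D\cap\lin(B):g_i^B(x)\le0\text{ for all }i\le n\}.$$
The least possible $n$ does not decrease as $B$ grows. It is therefore bounded, since a countable union of countable sets is countable. Adding zero functions, we may use the same $n\ge1$ for all $B$.

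On the family of countable subsets of $C$ fix an ultrafilter containing $\{B:x\in B\}$ for each $x\in C$; ``almost all'' refers to this ultrafilter. Every $x\in D$ lies in $\lin(B)$ for almost all $B$. Put
$$H_i=\{x\in D:g_i^B(x)\le0\text{ for almost all }B\}.$$
Then $D\setminus H_i=\{x\in D:g_i^B(x)>0\text{ for almost all }B\}$. Both sets are convex, and $C=H_1\cap\dots\cap H_n$.
\end{proof}

The second problem \cite[Problem 4.2]{BH} asks for a description of the convex sets that hide no infinite set in an arbitrary convex structure. Our argument uses the Pasch property and the topology of lines, and does not settle it.

\end{document}
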